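\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\K}{\mathbf K}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Meas}{\operatorname{Meas}}

\begin{document}

\title{\bf\Large Isoperimetric Inequalities and the Plateau Problem\\
for the Fractional Area in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

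\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 49Q15; Secondary 49Q05, 53C65, 46B70.

\emph{Key words and phrases}. Fractional area, nonlocal Plateau problem, flat chain modulo two, isoperimetric inequality, compactness.}
\endgroup

\vspace{-1.2cm}
\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.}\quad
Let $1\le m\le N-2$ and $\sigma\in(0,1)$. The fractional $m$-dimensional measure of Mihaila and Seguin is a weighted count of the round $(N-m)$-discs that meet a submanifold of $\R^N$ an odd number of times. We prove that, in every dimension and codimension and for every $\sigma\in(1/2,1)$, its value on a cycle $Z$ modulo two in the associated energy space is equivalent to
$$
\int_0^\infty\inf_S\left\{\M(S)+t\,\M(Z+\partial S)\right\}\frac{dt}{t^{1+\sigma}},
$$
where $\M$ denotes mass. In codimension two this holds for $\sigma\in(0.315,1)$. For these $\sigma$ we obtain a deformation theorem, an isoperimetric inequality with the optimal factor $1-\sigma$, and a compactness theorem, and we solve the nonlocal Plateau problem. Smaller values of $\sigma$ remain open. The main step recovers the parity of a finite set in cubes from its parity in balls, by combining a dyadic decomposition into dipoles with a random sweep by concentric spheres.}
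\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The fractional perimeter of order $\sigma\in(0,1)$ of a measurable set $E\subset\R^N$ is
$$
\operatorname{Per}_\sigma(E):=\int_E\int_{\R^N\setminus E}\frac{dx\,dy}{|x-y|^{N+\sigma}}.
$$
Its use in variational problems rests on its coercivity. Uniformly bounded sets of uniformly bounded fractional perimeter form a precompact family in $L^1$, and, for any bounded $E$ and any $\sigma\in[1/2,1)$,
\begin{equation}\label{eq:classical}
|E|^{\frac{N-\sigma}{N}}\lesssim(1-\sigma)\operatorname{Per}_\sigma(E);
\end{equation}
see Bourgain et al.\ \cite{BBM}. Compactness gives the existence of the nonlocal minimal hypersurfaces of Caffarelli et al.\ \cite{CRS}.

Serra \cite[Section~5]{Serra} raised the problem of building such a theory in higher codimension. Following his suggestion, Caselli et al.\ \cite{CFP1,CFP2} defined a fractional mass in codimension two by minimizing a Sobolev energy over circle-valued maps, and proved its equi-coercivity and $\Gamma$-convergence as $\sigma\to1^-$. Other notions were introduced by Cicalese et al.\ \cite{CHKOP} for $1$-currents and by Bouafia \cite{Bouafia} for currents of any dimension. These constructions concern oriented objects.

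A direct extension of $\operatorname{Per}_\sigma$, which needs neither an orientation nor an auxiliary minimization, comes from integral geometry. Paroni et al.\ \cite{PPS} observed that $\operatorname{Per}_\sigma(E)$ is a weighted count of the segments that cross $\partial E$ an odd number of times. Seguin \cite{Seguin}, for curves, and Mihaila and Seguin \cite{MS1}, in general, replaced segments by discs. Let $m$ be the dimension of the surface, let $k:=N-m$, and let $B$ be the open unit ball of $\R^k=\R^k\times\{0\}\subset\R^N$. For $x\in\R^N$, $\rho\in O(N)$, and $r\in(0,\infty)$, put $D(x,\rho,r):=x+r\rho B$. For an $m$-dimensional surface $T$, let $T\cdot D\in\{0,1\}$ be the parity of the number of points of $T\cap D$. Up to a normalizing constant, the \emph{fractional measure} of $T$ relative to a bounded open set $\Omega$ is
\begin{equation}\label{eq:meas}
\Meas_\sigma(T,\Omega):=\int_0^\infty\!\!\int_{O(N)}\int_{\R^N}
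T\cdot D(x,\rho,r)\,\mathbf 1_{\{\partial D(x,\rho,r)\cap\Omega\ne\emptyset\}}\,dx\,d\rho\,\frac{dr}{r^{k+\sigma}},
\end{equation}
where $d\rho$ is the Haar probability measure and $\partial D$ is the boundary sphere of $D$; see \cite[Section~4]{MS1}. We write $\mathcal E_\sigma(T)$ for the same integral without the indicator function. When $k=1$, $\mathcal E_\sigma(\partial E)$ is a constant multiple of $\operatorname{Per}_\sigma(E)$.

For a fixed smooth compact manifold $T\subset\Omega$, Mihaila and Seguin \cite{MS1} showed that \eqref{eq:meas} is finite and that $(1-\sigma)\Meas_\sigma(T,\Omega)$ tends to a multiple of $\mathcal H^m(T)$ as $\sigma\to1^-$. In \cite{MS2} they computed the first variation and used it to define a nonlocal curvature; see also \cite{Seguin}. These results leave open whether the functional has minimizers. To our knowledge, when $k\ge2$, no compactness theorem, isoperimetric inequality, or existence theorem has been published for any value of $\sigma$.

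We obtain all three for $\sigma\in(\sigma_k,1)$, where
$$
\sigma_2:=0.315\qquad\text{and}\qquad\sigma_k:=\tfrac12\quad\text{for every }k\ge3.
$$
The natural setting is that of flat chains modulo two, to which \eqref{eq:meas} extends (see Subsection~\ref{s:prelim}). For an $m$-chain $T$ and $t\in(0,\infty)$, define
$$
\K(t,T):=\inf_S\left\{\M(S)+t\,\M(T+\partial S)\right\}
\quad\text{and}\quad
\|T\|_\sigma:=\int_0^\infty\K(t,T)\,\frac{dt}{t^{1+\sigma}},
$$
where $S$ ranges over $(m+1)$-chains and $\M$ denotes mass. Thus $\K(1,\cdot)$ is the flat norm. The \emph{energy space} $\mathcal Z_\sigma$ consists of all $m$-cycles that are flat limits of polyhedral cycles $\{Z_j\}_{j\in\mathbb N}$ with $\sup_j\mathcal E_\sigma(Z_j)<\infty$. Our main estimate is the following.

\begin{theorem}\label{thm:main}
Let $1\le m\le N-2$, $k:=N-m$, and $\sigma\in(\sigma_k,1)$. Then the following statements hold.
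\begin{enumerate}[\rm(i)]
\item An $m$-cycle $Z$ belongs to $\mathcal Z_\sigma$ if and only if $\|Z\|_\sigma<\infty$. In particular, $\mathcal Z_\sigma$ is a group containing all $m$-cycles of finite mass.
\item For any $Z\in\mathcal Z_\sigma$,
\begin{equation}\label{eq:main}
\mathcal E_\sigma(Z)\sim\|Z\|_\sigma.
\end{equation}
\end{enumerate}
If $\sigma\ge\sigma_*>\sigma_k$, then the constants in \eqref{eq:main} can be chosen to depend only on $N$ and $\sigma_*$.
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item The counterpart of \eqref{eq:main} for $k=1$ is the classical identification of $W^{\sigma,1}$ with the real interpolation space $(L^1,\mathrm{BV})_{\sigma,1}$, applied to characteristic functions.
\item The bound $\mathcal E_\sigma\lesssim\|\cdot\|_\sigma$ holds for all $\sigma\in(0,1)$. We do not know whether the converse, or any of its consequences below, holds for all $\sigma\in(0,1)$, and we do not claim that $\sigma_k$ is optimal. Remark~\ref{rem:open} reduces the missing range to a question about finite sets.
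\end{enumerate}
\end{remark}

The first application concerns the \emph{filling volume} $\Fill(Z):=\inf\{\M(S):\partial S=Z\}$. Part (ii) below is the analogue of \eqref{eq:classical}.

\begin{corollary}\label{cor:iso}
Let $N$, $m$, $\sigma$, and $\sigma_*$ be as in Theorem~\ref{thm:main}, and let $Z\in\mathcal Z_\sigma$.
\begin{enumerate}[\rm(i)]
\item For any $t\in(0,\infty)$, there exists a cycle $P$, which is a finite sum of $m$-faces of the grid $t\Z^N$, such that
$$
\Fill(Z+P)+t\,\M(P)\lesssim(1-\sigma)\,t^\sigma\mathcal E_\sigma(Z).
$$
If $\spt Z$ lies in the interior of a closed ball $C$, then $P$ can be chosen within distance $c_Nt$ of $C$.
\item $\Fill(Z)^{\frac{m+1-\sigma}{m+1}}\lesssim(1-\sigma)\,\mathcal E_\sigma(Z)$.
\item If $f:\R^N\to\R^N$ is $L$-Lipschitz, then $f_\#Z\in\mathcal Z_\sigma$ and $\mathcal E_\sigma(f_\#Z)\lesssim L^{m+1-\sigma}\mathcal E_\sigma(Z)$.
\end{enumerate}
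Here $c_N$ depends only on $N$, and the implicit constants depend only on $N$ and $\sigma_*$.
\end{corollary}

The exponent in (ii) is forced by scaling. The factor $1-\sigma$ has the optimal order, because $(1-\sigma)\mathcal E_\sigma(Z)$ stays bounded as $\sigma\to1^-$ for any polyhedral cycle $Z$.

The second application is the solution of the Plateau problem. Given an $m$-chain $T_0$ and a bounded open set $\Omega$, let
$$
\mathcal C_\sigma(T_0,\Omega):=\left\{T_0+Z:\ Z\in\mathcal Z_\sigma,\ \spt Z\subset\overline\Omega\right\}.
$$
Every member of this class has boundary $\partial T_0$ and agrees with $T_0$ outside $\overline\Omega$. If $T_0\subset\Omega$ is a smooth compact manifold with boundary $\Gamma$, then the class contains every chain of finite mass in $\overline\Omega$ with boundary $\Gamma$. In particular, it contains every compact submanifold of $\overline\Omega$, orientable or not, with boundary $\Gamma$.

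\begin{theorem}\label{thm:plateau}
Let $1\le m\le N-2$ and $\sigma\in(\sigma_{N-m},1)$. Let $\Omega\subset\R^N$ be a nonempty bounded open convex set, and let $T_0$ be an $m$-chain with $\Meas_\sigma(T_0,\Omega)<\infty$.
\begin{enumerate}[\rm(i)]
\item $\Meas_\sigma(\cdot,\Omega)$ attains its minimum on $\mathcal C_\sigma(T_0,\Omega)$. Moreover, any minimizing sequence has a subsequence converging in the flat norm to a minimizer.
\item The minimum equals the infimum of $\Meas_\sigma(T_0+P,\Omega)$ over all polyhedral $m$-cycles $P$ supported in $\Omega$.
\end{enumerate}
\end{theorem}

By (ii), passing to rough competitors does not lower the infimum. The regularity of minimizers is not studied here.

The difficulty in Theorem~\ref{thm:main} is the shape of the test sets. A segment is the union of its two halves, and a cube is the union of its dyadic children. For these shapes parities add across scales, and the grid approximation of Federer and Fleming \cite{FF}, in the averaged form of White \cite{White}, gives a lower bound. A round disc has no such subdivision, and counting modulo two prevents us from expanding a cube in discs with real coefficients.

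After slicing, the task is to control the parity of a finite set $X\subset\R^k$ in a cube $A$ by its parities in balls. We sweep across $A$ with concentric spheres at spacing about $\varepsilon$. If all the balls are even and $A$ is odd, then some thin shell is odd both inside and outside $A$. Two different parts of $X$ must then meet the same shell, and the probability of this is quadratic in the size of $X$ at scale $\varepsilon$. Truncating that probability at $1$ makes the bound linear at the price of a factor $\varepsilon^{-1/2}$, which can be absorbed when $\sigma>1/2$. The estimate for a single pair is the transversality bound familiar from Kaufman's proof of the projection theorem \cite{Kaufman}. When $k=2$, the Apollonian packing gives a larger range.

Section~\ref{s:proof} contains the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:iso} is proved in Section~\ref{s:iso}, and Section~\ref{s:plateau} is devoted to compactness and to Theorem~\ref{thm:plateau}.

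We close the introduction with some conventions. A \emph{chain} is a compactly supported flat chain in $\R^N$ with coefficients in $\Z_2$, so that addition and subtraction coincide. A \emph{cycle} is a chain with zero boundary. Inside integrals and inequalities, parities are treated as the real numbers $0$ and $1$. We put $Q:=[0,1)^k\subset\R^k$, and $B(p,r)$ denotes an open ball of $\R^k$. We write $f\lesssim g$ if $f\le Cg$ for a positive constant $C$, and $f\sim g$ if $f\lesssim g\lesssim f$. Unless stated otherwise, $C$ depends only on the dimensions. For a nonnegative measurable function $g$ on $(0,\infty)$, let
$$
[g]_\sigma:=\int_0^\infty g(t)\,\frac{dt}{t^{1+\sigma}},
\qquad\text{so that}\qquad[g(a\,\cdot)]_\sigma=a^\sigma[g]_\sigma,\quad\forall\,a\in(0,\infty).
$$

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

We prove the upper bound in Subsection~\ref{s:prelim}, compare cubes with balls in Subsection~\ref{s:finite}, and bound $\K$ by means of cubes in Subsection~\ref{s:grid}. These estimates are combined in Subsection~\ref{s:end}.

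\subsection{Flat Chains and Intersection Numbers}\label{s:prelim}

We use the following standard facts; see \cite{Fleming}, \cite[4.2.26]{Federer}, and \cite{White}.
\begin{enumerate}[(F1)]
\item Polyhedral chains are dense in the flat norm, and every chain of finite mass is a flat limit of polyhedral chains whose masses converge to its mass. The cycles supported in a given compact set form a complete metric space.
\item An $L$-Lipschitz map $f$ induces a homomorphism $f_\#$ that commutes with $\partial$ and multiplies the mass of a $j$-chain by at most $L^j$. The homotopy formula and the constancy theorem hold.
\item For any $m$-cycle $R$ of finite mass and any $\eta\in(0,\infty)$, there exists a cycle $P$, which is a finite sum of $m$-faces of $\eta\Z^N$ lying within distance $c_N\eta$ of $\spt R$, such that $\M(P)\lesssim\M(R)$ and $\Fill(R+P)\lesssim\eta\M(R)$.
\end{enumerate}

The functional $\K(t,\cdot)$ is subadditive, and $\K(u,T)\ge\min\{1,u/t\}\K(t,T)$ for all $u,t\in(0,\infty)$. Hence $\K(t,\cdot)$ is continuous in the flat norm. By Fatou's lemma, $\|\cdot\|_\sigma$ is lower semicontinuous. Integrating the same inequality in $u$ gives
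\begin{equation}\label{eq:pointwise}
\K(t,T)\le\sigma(1-\sigma)\,t^\sigma\|T\|_\sigma.
\end{equation}
For a cycle $Z$ we also have
\begin{equation}\label{eq:trivial}
\K(t,Z)\le\min\{t\,\M(Z),\Fill(Z)\}.
\end{equation}
In particular, $\|Z\|_\sigma<\infty$ whenever $\M(Z)<\infty$. Finally, suppose that $\spt T$ lies in the interior of a compact convex set $C$. Applying the nearest point projection onto $C$, we see that the infimum defining $\K(t,T)$ may be restricted to chains $S$ supported in $C$.

\begin{lemma}\label{lem:intersection}
Let $D\subset\R^N$ be a $k$-dimensional disc or cube. The map sending a polyhedral $m$-chain $T$ to the function $x\mapsto T\cdot(x+D)$ extends uniquely to a flat continuous homomorphism from all $m$-chains to $L^1(\R^N;\Z_2)$. For any $m$-chain $R$ and any $(m+1)$-chain $S$,
\begin{equation}\label{eq:intersection}
\int_{\R^N}(R+\partial S)\cdot(x+D)\,dx\le\mathcal H^k(D)\M(R)+\mathcal H^{k-1}(\partial D)\M(S).
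\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $R$ and $S$ are polyhedral. For almost every $x$, the $k$-plane containing $x+D$ meets $S$ in finitely many segments, whose boundary modulo two is the intersection of this plane with $\partial S$. Therefore
\begin{equation}\label{eq:link}
\partial S\cdot(x+D)\equiv\#\left[S\cap(x+\partial D)\right]\pmod 2.
\end{equation}
The map $(a,b)\mapsto a-b$ has Jacobian at most $1$ on the $N$-dimensional sets $R\times D$ and $S\times\partial D$. The area formula and \eqref{eq:link} now give \eqref{eq:intersection}. So the homomorphism is Lipschitz for the flat norm, and (F1) yields both the extension and the general case of \eqref{eq:intersection}. This finishes the proof of Lemma~\ref{lem:intersection}.
\end{proof}

The same argument applies to Lipschitz chains. Thus, for a compact $C^1$ manifold, the extension is almost everywhere the parity of the number of intersection points. By \eqref{eq:intersection}, flat convergence also implies convergence of $T\cdot D(x,\rho,r)$ in $L^1_{\rm loc}$ with respect to all the variables $(x,\rho,r)$. Hence $\Meas_\sigma(\cdot,\Omega)$ and $\mathcal E_\sigma$ are defined on all $m$-chains. They are subadditive and, by Fatou's lemma, lower semicontinuous in the flat norm.

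For an $m$-chain $T$ and $t\in(0,\infty)$, let
\begin{align*}
b_T(t)&:=t^{1-k}\int_{O(N)}\int_{\R^N}T\cdot(x+t\rho B)\,dx\,d\rho,\\
q_T(t)&:=t^{1-k}\int_{O(N)}\int_{\R^N}T\cdot(x+t\rho Q)\,dx\,d\rho.
\end{align*}
From \eqref{eq:intersection} we get $b_T(t)+q_T(t)\lesssim\K(t,T)$. Consequently, for any $\sigma\in(0,1)$,
\begin{equation}\label{eq:upper}
\mathcal E_\sigma(T)=[b_T]_\sigma\lesssim\|T\|_\sigma\qquad\text{and}\qquad[q_T]_\sigma\lesssim\|T\|_\sigma.
\end{equation}

\subsection{Parities of Finite Sets in Cubes and Balls}\label{s:finite}

In this subsection we work in $\R^k$. Finite sets are added by symmetric difference. For a finite set $X$ and any set $E$, let $X(E)\in\{0,1\}$ be the parity of $\#(X\cap E)$, and define
$$
b_X(t):=t^{1-k}\int_{\R^k}X(B(p,t))\,dp\quad\text{and}\quad q_X(t):=t^{1-k}\int_{\R^k}X(z+tQ)\,dz.
$$
Let $\varepsilon\in(0,1)$. An \emph{$\varepsilon$-atom} $e$ is either a single point, with \emph{weight} $w_e:=\varepsilon$, or a set of two points at distance at most $\sqrt k\,\varepsilon$, with weight $w_e$ equal to that distance. Atoms of the second kind are called \emph{dipoles}.

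The next lemma is the usual matching along a randomly shifted dyadic tree; compare \cite{Charikar}.

\begin{lemma}\label{lem:atoms}
For any finite set $X\subset\R^k$ and any $\varepsilon\in(0,1)$,
$$
\inf\sum_ew_e\le\sqrt k\sum_{j=0}^\infty q_X(2^{-j}\varepsilon),
$$
where the infimum is taken over all representations $X=\sum_ee$ as a finite sum of $\varepsilon$-atoms.
\end{lemma}

\begin{proof}
Fix $z\in\varepsilon Q$. The cubes of generation $j$ are $z+2^{-j}\varepsilon(n+Q)$ with $n\in\Z^k$. Let $c_j(x)$ be the center of the cube of generation $j$ containing $x$, and let $Y_j:=\sum_{x\in X}\{c_j(x)\}$. This is the set of centers of the cubes $A$ of generation $j$ with $X(A)=1$. Since $Y_{j-1}=\sum_{y\in Y_j}\{c_{j-1}(y)\}$, we have, for any $J\in\mathbb N$,
$$
X=Y_0+\sum_{j=1}^J\sum_{y\in Y_j}\left(\{y\}+\{c_{j-1}(y)\}\right)+\sum_{x\in X}\left(\{x\}+\{c_J(x)\}\right).
$$
After empty terms are discarded, this is a sum of $\varepsilon$-atoms of total weight at most
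$$
\sqrt k\sum_{j=0}^J2^{-j}\varepsilon\,\#Y_j+\sqrt k\,2^{-J}\varepsilon\,\#X.
$$
The mean of $2^{-j}\varepsilon\,\#Y_j$ over $z\in\varepsilon Q$ equals $q_X(2^{-j}\varepsilon)$. Averaging and letting $J\to\infty$ finishes the proof of Lemma~\ref{lem:atoms}.
\end{proof}

The following proposition is the core of the argument.

\begin{proposition}\label{prop:sweep}
For any finite set $X\subset\R^k$, any $\varepsilon\in(0,1)$, and any $t\in(0,\infty)$,
\begin{equation}\label{eq:sweep}
q_X(t)\lesssim\frac1\varepsilon\int_0^{3\sqrt k}b_X(rt)\,r^k\,dr+\frac1{\sqrt\varepsilon}\sum_{j=0}^\infty q_X(2^{-j}\varepsilon t),
\end{equation}
where the implicit constant depends only on $k$.
\end{proposition}

\begin{proof}
Replacing $X$ by $t^{-1}X$, we may assume that $t=1$. Let $X=\sum_ee$ be a finite sum of $\varepsilon$-atoms. By Lemma~\ref{lem:atoms}, it is enough to show that
\begin{equation}\label{eq:sweep2}
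q_X(1)\lesssim\frac1\varepsilon\int_0^{3\sqrt k}b_X(r)\,r^k\,dr+\frac1{\sqrt\varepsilon}\sum_ew_e.
\end{equation}
Choose a base point $x_e$ in each atom $e$. Fix $z_0\in\R^k$, call $e$ \emph{near} if $|x_e-z_0|\le5\sqrt k$, and let $W(z_0)$ be the total weight of the near atoms.

\emph{Step 1: The random sweep.}
Let $z$, $p$, and $u$ be independent random variables, with $z$ and $p$ uniform in $z_0+Q$ and $u$ uniform in $(0,1)$. Put
$$
A:=z+Q,\qquad\phi(x):=|x-p|^2,\qquad J:=\lceil4k/\varepsilon\rceil,
$$
and, for $j\in\{-1,0,\ldots,J\}$, let $B_j:=\{x:\phi(x)<(j+u)\varepsilon\}$. Since $\phi\le4k$ on $A$ and $(J+1)\varepsilon\le4k+2\le9k$, we have
$$
B_{-1}=\emptyset\qquad\text{and}\qquad A\subset B_J\subset B(p,3\sqrt k).
$$
Any atom meeting $B_J$ is contained in $B(p,4\sqrt k)$, and hence is near. On this ball $\phi$ is $\Lambda$-Lipschitz, where $\Lambda:=8\sqrt k$.

Say that $A$ \emph{separates} two points if it contains exactly one of them. For any $x,y\in\R^k$,
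\begin{equation}\label{eq:separate}
\mathbb P(A\text{ separates }x\text{ and }y)\le|(x-Q)\mathbin\triangle(y-Q)|\lesssim|x-y|.
\end{equation}
Consider the three events
\begin{align*}
G_1&:=\{X(B_j)=1\text{ for some }j\in\{0,\ldots,J\}\},\\
G_2&:=\{A\text{ separates the two points of some dipole}\},\\
G_3&:=\{X(A)=1\}\setminus(G_1\cup G_2).
\end{align*}
The union bound and the substitution $r^2=(j+u)\varepsilon$ give
\begin{equation}\label{eq:G1}
\mathbb P(G_1)\le\frac2\varepsilon\int_{z_0+Q}\int_0^{3\sqrt k}X(B(p,r))\,r\,dr\,dp.
\end{equation}
A dipole separated by $A$ meets $B_J$. So \eqref{eq:separate} implies that
\begin{equation}\label{eq:G2}
\mathbb P(G_2)\lesssim W(z_0).
\end{equation}

\emph{Step 2: On $G_3$, two atoms meet the same shell.}
Suppose that $G_3$ occurs. The shells $H_j:=B_j\setminus B_{j-1}$, $j\in\{0,\ldots,J\}$, are disjoint and cover $A$. Since $X(A)=1$, there exists $j$ such that $X(H_j\cap A)=1$. As $G_1$ fails, $X(H_j)=0$, and hence also $X(H_j\setminus A)=1$. Thus there exist atoms $e$ and $e'$ such that
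$$
e(H_j\cap A)=1\qquad\text{and}\qquad e'(H_j\setminus A)=1.
$$
As $G_2$ fails, $e\subset A$ and $e'\cap A=\emptyset$. Therefore $e(H_j)=e'(H_j)=1$, and both atoms are near.

Next, $e(H_j)=1$ implies that
\begin{equation}\label{eq:level}
|\phi(x_e)-(i+u)\varepsilon|\le\Lambda w_e\quad\text{for some }i\in\{j-1,j\}.
\end{equation}
Indeed, if $e$ is a single point, this holds because $w_e=\varepsilon$. If $e=\{a,b\}$, then exactly one of $\phi(a)$ and $\phi(b)$ belongs to $[(j-1+u)\varepsilon,(j+u)\varepsilon)$. An endpoint of this interval thus lies between them, while $|\phi(a)-\phi(b)|\le\Lambda w_e$. The same holds for $e'$.

Relabel the two atoms so that $w_e\le w_{e'}$. By \eqref{eq:level}, they satisfy the following three conditions:
\begin{enumerate}[\rm(a)]
\item $A$ separates $x_e$ and $x_{e'}$;
\item $\dist\left(\phi(x_e)-\phi(x_{e'}),\{-\varepsilon,0,\varepsilon\}\right)\le2\Lambda w_{e'}$;
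\item $\dist\left(\varepsilon^{-1}\phi(x_e)-u,\Z\right)\le\Lambda w_e/\varepsilon$.
\end{enumerate}

\emph{Step 3: Counting pairs.}
Fix two near atoms with $w_e\le w_{e'}$. If $x_e=x_{e'}$, then (a) is impossible, so let $\delta:=|x_e-x_{e'}|>0$.

Condition (a) depends only on $z$ and has probability $\lesssim\delta$, by \eqref{eq:separate}. Condition (b) depends only on $p$. The function
$$
p\mapsto\phi(x_e)-\phi(x_{e'})=|x_e|^2-|x_{e'}|^2-2\langle p,x_e-x_{e'}\rangle
$$
is affine with gradient of length $2\delta$. So (b) confines $p$ to three slabs of width $2\Lambda w_{e'}/\delta$, and has probability $\lesssim w_{e'}/\delta$. For any fixed $z$ and $p$, condition (c) has probability at most $2\Lambda w_e/\varepsilon$ with respect to $u$.

By independence, the three conditions hold together with probability
$$
\lesssim\delta\cdot\frac{w_{e'}}\delta\cdot\frac{w_e}\varepsilon=\frac{w_ew_{e'}}\varepsilon.
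$$
Summing over pairs of near atoms and using $\mathbb P(G_3)\le1$, we obtain
\begin{equation}\label{eq:G3}
\mathbb P(G_3)\lesssim\min\left\{1,\frac{W(z_0)^2}\varepsilon\right\}\le\frac{W(z_0)}{\sqrt\varepsilon}.
\end{equation}

\emph{Step 4: Integration.}
Adding \eqref{eq:G1}, \eqref{eq:G2}, and \eqref{eq:G3} gives
$$
\int_{z_0+Q}X(z+Q)\,dz\lesssim\frac1\varepsilon\int_{z_0+Q}\int_0^{3\sqrt k}X(B(p,r))\,r\,dr\,dp+\frac{W(z_0)}{\sqrt\varepsilon}.
$$
We integrate over $z_0\in\R^k$. Since $\int_{\R^k}W(z_0)\,dz_0\lesssim\sum_ew_e$, the result is \eqref{eq:sweep2}. This finishes the proof of Proposition~\ref{prop:sweep}.
\end{proof}

In the plane we use a packing instead. Consider a curvilinear triangle bounded by three mutually externally tangent circles, one of which may be a line. Its Apollonian packing consists of disjoint open discs that cover it up to a null set. By Boyd \cite{Boyd}, their radii satisfy $\sum_ir_i^\alpha<\infty$ for any $\alpha>1.3146$. The exponent is the same for all such triangles, since any two of them are related by a M\"obius map.

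\begin{lemma}\label{lem:apollonian}
Let $k=2$. For any finite set $X\subset\R^2$ and any $\sigma\in(\sigma_2,1)$, we have $[q_X]_\sigma\lesssim[b_X]_\sigma$ with an absolute constant.
\end{lemma}

\begin{proof}
Remove from $Q$ its inscribed disc. In each corner, remove the infinite chain of discs each of which is tangent to both sides and to the preceding disc. Up to a null set, what remains consists of eight sequences of similar curvilinear triangles of geometrically decreasing size. Fill each triangle with its Apollonian packing. This gives disjoint discs $B(z_i,r_i)$ that cover $Q$ up to a null set and satisfy $\sum_ir_i^{1.315}<\infty$.

Fix $t\in(0,\infty)$. For almost every $z$, the finite set $t^{-1}(X-z)$ misses that null set, and hence
$$
X(z+tQ)\le\sum_iX(B(z+tz_i,tr_i)).
$$
Integration in $z$ gives $q_X(t)\le\sum_ir_i\,b_X(r_it)$. Therefore $[q_X]_\sigma\le\sum_ir_i^{1+\sigma}[b_X]_\sigma$, which finishes the proof of Lemma~\ref{lem:apollonian}.
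\end{proof}

\subsection{From Cubes to Flat Norms}\label{s:grid}

We now apply the grid approximation of \cite{FF,White} at all dyadic scales. We include the details because we need the multiplicities of the approximating cycles to be intersection numbers.

\begin{proposition}\label{prop:grid}
For any polyhedral $m$-cycle $Z$ and any $t\in(0,\infty)$,
$$
\K(t,Z)\lesssim\sum_{j=0}^\infty q_Z(2^{-j}t).
$$
\end{proposition}

\begin{proof}
Fix an orthonormal frame and $x\in[0,t)^N$, and put $t_j:=2^{-j}t$. Let $\mathcal G_j$ be the cubical complex with vertices $x+t_j\Z^N$. Let $\mathcal G_j^*$ be the dual complex, whose vertices are the centers of the cubes of $\mathcal G_j$. For any $k$-face $F$ of $\mathcal G_j$, let $F^*$ be the $m$-face of $\mathcal G_j^*$ with the same center. For almost every $x$ and for all $j$, the cycle $Z$ misses the $(k-1)$-skeleton of $\mathcal G_j$ and meets the $k$-faces transversally, at interior points of its cells. For such $x$, define
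$$
P_j:=\sum_F(Z\cdot F)\,F^*.
$$

\emph{Step 1: A family of deformations.}
For $\eta\in(0,1/4]$, let $\psi_\eta:\R\to\R$ be the continuous function that, for each $i\in\Z$, equals $i+\frac12$ on $[i+\eta,i+1-\eta]$ and is affine on $[i-\eta,i+\eta]$. Let $\Psi_\eta$ act by $\psi_\eta$ in each coordinate, and put
$$
g_\eta(y):=\prod_{l=1}^N\left(1+\frac1{2\eta}\mathbf 1_{\{\dist(y_l,\Z)\le\eta\}}\right).
$$
The function $g_\eta$ is $\Z^N$-periodic with mean $2^N$. The affine homotopy from the identity to $\Psi_\eta$ has speed at most $\sqrt N$. Its spatial differential is diagonal and multiplies $m$-dimensional volume by at most $g_\eta$. Thus, for any polyhedral $m$-cycle $R$, the homotopy formula gives
\begin{equation}\label{eq:homotopy}
\Fill\left(R+(\Psi_\eta)_\#R\right)\le\sqrt N\int_Rg_\eta\,d\mathcal H^m.
\end{equation}

\emph{Step 2: Comparison of $P_j$ with $Z$.}
Normalize coordinates so that $\mathcal G_j$ has vertices $\Z^N$. Since $Z$ misses the $(k-1)$-skeleton, for all small $\eta$ each point of $Z$ has at most $m$ coordinates within distance $\eta$ of $\Z$. So $(\Psi_\eta)_\#Z$ is a cycle supported in the $m$-skeleton of $\mathcal G_j^*$. By the constancy theorem, it is a sum of faces $F^*$.

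The preimage under $\Psi_\eta$ of an interior point of $F^*$ is obtained from $F$ by removing a collar of width $\eta$ and translating by at most $\sqrt N\eta$. For small $\eta$, this set meets $Z$ transversally and in as many points as $F$ does. Hence $(\Psi_\eta)_\#Z=P_j$ for all small $\eta$. In particular, $P_j$ is a cycle.

Returning to the original coordinates, we infer from \eqref{eq:homotopy} that
\begin{equation}\label{eq:remainder}
\Fill(Z+P_j)\le\theta_j(x):=\sqrt N\,t_j\liminf_{n\to\infty}\int_Zg_{1/n}\left(\frac{y-x}{t_j}\right)d\mathcal H^m(y).
\end{equation}
By Fatou's lemma, the mean of $\theta_j$ over $x\in[0,t)^N$ is at most $2^N\sqrt N\,t_j\M(Z)$.

\emph{Step 3: Comparison of $P_j$ with $P_{j+1}$.}
With the normalization of Step 2, the vertices of $\mathcal G_{j+1}^*$ have coordinates in $\frac14+\frac12\Z$. The function $\psi_{1/4}$ collapses $[i+\frac14,i+\frac34]$ to a point and maps $[i-\frac14,i+\frac14]$ onto $[i-\frac12,i+\frac12]$.

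Let $F'$ be a $k$-face of $\mathcal G_{j+1}$. If $F'$ is contained in a $k$-face $F$ of $\mathcal G_j$, then $\Psi_{1/4}$ maps $(F')^*$ affinely onto $F^*$. Otherwise it maps $(F')^*$ to a set of lower dimension. Since $Z\cdot F\equiv\sum_{F'\subset F}Z\cdot F'\pmod2$, it follows that $(\Psi_{1/4})_\#P_{j+1}=P_j$. As $g_{1/4}\le3^N$, estimate \eqref{eq:homotopy} yields, in the original coordinates,
\begin{equation}\label{eq:step}
\Fill(P_j+P_{j+1})\lesssim t_{j+1}\M(P_{j+1}).
\end{equation}

\emph{Step 4: Summation.}
By \eqref{eq:remainder} and \eqref{eq:step}, for any $J\in\mathbb N$,
$$
\K(t,Z)\le t\,\M(P_0)+\Fill(Z+P_0)\lesssim\sum_{j=0}^Jt_j\M(P_j)+\theta_J(x).
$$
Now $\M(P_j)=t_j^m\sum_FZ\cdot F$, and the $k$-faces of $\mathcal G_j$ form $\binom Nk$ lattices of translates. So the mean of $t_j\M(P_j)$ over $x$ and over the frame equals $\binom Nkq_Z(t_j)$. Averaging and letting $J\to\infty$ finishes the proof of Proposition~\ref{prop:grid}.
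\end{proof}

\subsection{Completion of the Proof}\label{s:end}

To pass from polyhedral cycles to general ones, we adapt the usual density argument for real interpolation spaces; compare \cite[Theorem~3.4.2]{BL}.

\begin{lemma}\label{lem:density}
Let $\sigma\in(0,1)$, let $Z$ be an $m$-cycle with $\|Z\|_\sigma<\infty$, and let $U$ be an open convex set containing $\spt Z$. Then there exist polyhedral cycles $\{Z_j\}_{j\in\mathbb N}$ supported in $U$ such that $\|Z+Z_j\|_\sigma\to0$.
\end{lemma}

\begin{proof}
We may assume that $Z\ne0$. In this proof, constants may also depend on $\sigma$. Choose a compact convex set $C\subset U$ whose interior contains $\spt Z$. For $t\in(0,\infty)$, choose $S$ supported in $C$ such that the cycle $R:=Z+\partial S$ satisfies $\M(S)+t\,\M(R)\le2\K(t,Z)$. For any $u\in(0,\infty)$,
$$
\K(u,Z+R)\le\min\{\K(u,Z)+u\,\M(R),\ \M(S)\}.
$$
We use the first bound for $u<t$ and the second for $u\ge t$. This gives
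$$
\|Z+R\|_\sigma\lesssim\int_0^t\K(u,Z)\frac{du}{u^{1+\sigma}}+\frac{\K(t,Z)}{t^\sigma}\lesssim\int_0^t\K(u,Z)\frac{du}{u^{1+\sigma}},
$$
where the last step uses $\K(u,Z)\ge(u/t)\K(t,Z)$ for $u<t$. The right-hand side tends to zero as $t\to0^+$.

With $R$ fixed, let $P$ be given by (F3). For small $\eta$, it is supported in $U$. By \eqref{eq:trivial}, $\K(u,R+P)\lesssim\min\{u,\eta\}\M(R)$, and so $\|R+P\|_\sigma\lesssim\eta^{1-\sigma}\M(R)$. Choosing first $t$ and then $\eta$ small finishes the proof of Lemma~\ref{lem:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma\ge\sigma_*>\sigma_k$. Assume first that $Z$ is a polyhedral cycle. For any $\rho\in O(N)$ and almost every $y\in\R^m$, the slice
$$
X_{\rho,y}:=\{z\in\R^k:\rho(z,y)\in\spt Z\}
$$
is finite. By Fubini's theorem,
\begin{equation}\label{eq:slice}
q_Z(t)=\int_{O(N)}\int_{\R^m}q_{X_{\rho,y}}(t)\,dy\,d\rho,\qquad
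b_Z(t)=\int_{O(N)}\int_{\R^m}b_{X_{\rho,y}}(t)\,dy\,d\rho.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
[q_Z]_\sigma\lesssim[b_Z]_\sigma,
\end{equation}
with a constant depending only on $N$ and $\sigma_*$. We distinguish two cases.

\emph{Case 1: $k=2$.} The claim follows from Lemma~\ref{lem:apollonian}, \eqref{eq:slice}, and Tonelli's theorem.

\emph{Case 2: $k\ge3$.} By \eqref{eq:slice}, estimate \eqref{eq:sweep} holds with $Z$ in place of $X$. We apply $[\,\cdot\,]_\sigma$ to both sides. Since $\sum_j2^{-j\sigma}\le\sum_j2^{-j/2}$, there exists $C_N$, depending only on $N$, such that, for any $\varepsilon\in(0,1)$,
$$
[q_Z]_\sigma\le C_N\varepsilon^{-1}[b_Z]_\sigma+C_N\varepsilon^{\sigma-\frac12}[q_Z]_\sigma.
$$
By \eqref{eq:trivial} and \eqref{eq:upper}, $[q_Z]_\sigma$ is finite. Choosing $\varepsilon$ such that $C_N\varepsilon^{\sigma_*-1/2}\le1/2$ and absorbing the last term, we obtain \eqref{eq:claim}.

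From Proposition~\ref{prop:grid}, \eqref{eq:claim}, and \eqref{eq:upper}, we now deduce that
\begin{equation}\label{eq:chain}
\|Z\|_\sigma\lesssim\sum_{j=0}^\infty2^{-j\sigma}[q_Z]_\sigma\lesssim\mathcal E_\sigma(Z)\lesssim\|Z\|_\sigma.
\end{equation}
This is \eqref{eq:main} for polyhedral cycles.

If $Z\in\mathcal Z_\sigma$, then $\|Z\|_\sigma<\infty$ by \eqref{eq:chain} and the lower semicontinuity of $\|\cdot\|_\sigma$. Conversely, let $Z$ be a cycle with $\|Z\|_\sigma<\infty$, and take $\{Z_j\}_{j\in\mathbb N}$ from Lemma~\ref{lem:density}. By \eqref{eq:pointwise}, $Z_j\to Z$ in the flat norm. By \eqref{eq:upper}, $\mathcal E_\sigma(Z+Z_j)\to0$. Subadditivity then gives $\|Z_j\|_\sigma\to\|Z\|_\sigma$ and $\mathcal E_\sigma(Z_j)\to\mathcal E_\sigma(Z)<\infty$. Hence $Z\in\mathcal Z_\sigma$, and \eqref{eq:main} follows from \eqref{eq:chain} in the limit.

The last assertion of (i) follows from the subadditivity of $\|\cdot\|_\sigma$ and \eqref{eq:trivial}. This finishes the proof of Theorem~\ref{thm:main}.
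\end{proof}

\begin{remark}\label{rem:open}
The restriction $\sigma>\sigma_k$ was used only for \eqref{eq:claim}. So, if discs are replaced by cubes in the definition of $\mathcal E_\sigma$, then Theorem~\ref{thm:main} holds for all $\sigma\in(0,1)$. For discs, the results of this article extend to any $\sigma$ such that $[q_X]_\sigma\le C[b_X]_\sigma$ for all finite sets $X\subset\R^k$ of even cardinality, with $C$ independent of $X$. We have neither a proof of this inequality nor a counterexample for small $\sigma$.
\end{remark}

\section{Deformation and Isoperimetric Inequalities}\label{s:iso}

In this section we transfer properties of $\K$ to $\mathcal E_\sigma$ by means of Theorem~\ref{thm:main}. All constants depend only on $N$ and $\sigma_*$.

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
Put $a:=(1-\sigma)\mathcal E_\sigma(Z)$. By \eqref{eq:pointwise} and \eqref{eq:main}, $\K(t,Z)\lesssim at^\sigma$. If $a=0$, then $Z=0$, so we assume that $a>0$.

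For (i), let $C$ be a closed ball whose interior contains $\spt Z$. There exists $S$ supported in $C$ such that $R:=Z+\partial S$ satisfies $\M(S)+t\,\M(R)\lesssim at^\sigma$. Applying (F3) to $R$ with $\eta=t$, we obtain a grid cycle $P$ within distance $c_Nt$ of $C$ such that
$$
\Fill(Z+P)+t\,\M(P)\lesssim\M(S)+t\,\M(R)\lesssim at^\sigma.
$$

For (ii), let $C_0$ be the constant in (i), and choose $t$ such that $t^{m+1-\sigma}=2C_0a$. Then
$$
\Fill(Z+P)+t\,\M(P)\le\tfrac12t^{m+1}.
$$
A nonzero sum of $m$-faces of $t\Z^N$ has mass at least $t^m$. Hence $P=0$ and $\Fill(Z)\le t^{m+1}$, which is (ii).

For (iii), we may assume that $L>0$. By (F2), $\K(Lt,f_\#Z)\le L^{m+1}\K(t,Z)$. Thus $\|f_\#Z\|_\sigma\le L^{m+1-\sigma}\|Z\|_\sigma$, and Theorem~\ref{thm:main} applies to both $Z$ and $f_\#Z$. This finishes the proof of Corollary~\ref{cor:iso}.
\end{proof}

\section{Compactness and the Plateau Problem}\label{s:plateau}

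We first establish a fractional version of the Federer--Fleming compactness theorem and then apply the direct method.

\begin{theorem}\label{thm:compact}
Let $1\le m\le N-2$ and $\sigma\in(\sigma_{N-m},1)$. For any compact set $H\subset\R^N$ and any $\lambda\in(0,\infty)$, the set
$$
\mathcal A:=\{Z\in\mathcal Z_\sigma:\ \spt Z\subset H,\ \mathcal E_\sigma(Z)\le\lambda\}
$$
is compact in the flat norm.
\end{theorem}

\begin{proof}
Fix a closed ball whose interior contains $H$, and let $t\in(0,1)$. By Corollary~\ref{cor:iso}(i), each $Z\in\mathcal A$ is at flat distance $\lesssim\lambda t^\sigma$ from a sum of $m$-faces of $t\Z^N$ lying in a fixed bounded set. Since the coefficients are in $\Z_2$, there are only finitely many such sums. Hence $\mathcal A$ is totally bounded.

By (F1), any Cauchy sequence in $\mathcal A$ converges to a cycle $Z$ supported in $H$. Lower semicontinuity and \eqref{eq:main} give $\mathcal E_\sigma(Z)\le\lambda$ and $\|Z\|_\sigma<\infty$. So $Z\in\mathcal A$ by Theorem~\ref{thm:main}(i). This finishes the proof of Theorem~\ref{thm:compact}.
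\end{proof}

The next lemma removes the cutoff in \eqref{eq:meas} for the difference of two competitors.

\begin{lemma}\label{lem:cutoff}
Let $\sigma$ and $\Omega$ be as in Theorem~\ref{thm:plateau}, and let $Z\in\mathcal Z_\sigma$ be supported in $\overline\Omega$. Then there exist polyhedral cycles $\{P_j\}_{j\in\mathbb N}$ supported in $\Omega$ such that $\mathcal E_\sigma(Z+P_j)\to0$. Moreover,
$$
\Meas_\sigma(Z,\Omega)=\mathcal E_\sigma(Z).
$$
\end{lemma}

\begin{proof}
We may assume that $0\in\Omega$. For $s\in(0,1)$, let $Z_s$ be the image of $Z$ under $x\mapsto sx$. Then $\spt Z_s\subset\Omega$, $\|Z_s\|_\sigma<\infty$, and, almost everywhere,
$$
Z_s\cdot D(x,\rho,r)=Z\cdot D(x/s,\rho,r/s).
$$
Dilations in $(x,r)$ act continuously on $L^1(r^{-k-\sigma}\,dx\,d\rho\,dr)$. Hence $\mathcal E_\sigma(Z+Z_s)\to0$ as $s\to1^-$. Applying Lemma~\ref{lem:density} to $Z_s$ with $U=\Omega$, and using \eqref{eq:upper}, we obtain the first assertion.

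Each $P_j$ bounds its cone with vertex $0$, and this cone lies in $\Omega$. By \eqref{eq:link}, $P_j\cdot D=0$ for almost every disc $D$ with $\partial D\cap\Omega=\emptyset$. Thus $\Meas_\sigma(P_j,\Omega)=\mathcal E_\sigma(P_j)$. Both functionals are subadditive and $\Meas_\sigma(\cdot,\Omega)\le\mathcal E_\sigma$, so this equality passes to the limit. This finishes the proof of Lemma~\ref{lem:cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
The infimum is finite because $T_0\in\mathcal C_\sigma(T_0,\Omega)$. Let $T_j=T_0+Z_j$ be a minimizing sequence. By Lemma~\ref{lem:cutoff} and subadditivity,
$$
\mathcal E_\sigma(Z_j)=\Meas_\sigma(Z_j,\Omega)\le\Meas_\sigma(T_j,\Omega)+\Meas_\sigma(T_0,\Omega),
$$
and the right-hand side is bounded in $j$. By Theorem~\ref{thm:compact}, a subsequence of $\{Z_j\}_{j\in\mathbb N}$ converges in the flat norm to some $Z\in\mathcal Z_\sigma$ supported in $\overline\Omega$. Then $T:=T_0+Z$ belongs to $\mathcal C_\sigma(T_0,\Omega)$, and lower semicontinuity gives
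$$
\Meas_\sigma(T,\Omega)\le\lim_{j\to\infty}\Meas_\sigma(T_j,\Omega).
$$
So $T$ is a minimizer, which proves (i).

For (ii), let $\{P_j\}_{j\in\mathbb N}$ be given by Lemma~\ref{lem:cutoff} for this $Z$. Each $T_0+P_j$ is a competitor, and
$$
\Meas_\sigma(T,\Omega)\le\Meas_\sigma(T_0+P_j,\Omega)\le\Meas_\sigma(T,\Omega)+\mathcal E_\sigma(Z+P_j).
$$
Letting $j\to\infty$ finishes the proof of Theorem~\ref{thm:plateau}.
\end{proof}

\end{document}
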